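\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\GD}{\mathcal{M}_{\mathrm{GD}}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}


\begin{document}
\title{A short proof of rapid and slow mixing\\ for the ferromagnetic Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bordewich, Greenhill and Patel proved that the Glauber dynamics for the
$q$-state ferromagnetic Potts model at activity $\lambda$ mixes rapidly on
connected graphs of maximum degree $\Delta$ when $q>c_1\lambda^{\Delta-1+\eta}$, and
slowly on random $\Delta$-regular graphs when
$q<c_2\lambda^{\Delta-1-1/(\Delta-1)-\eta}$. We give a short, elementary proof
of their theorem, in which both exponents become $\Delta-1$. Rapid mixing comes
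from recolouring monochromatic clusters one vertex at a time, and slow mixing
from a single first moment bound.
\end{abstract}

\section{Introduction}

The Potts model~\cite{Potts} extends the Ising model of a magnet from two spins
to any finite number. It is a standard example in the study of phase transitions
and of the sampling algorithms that they obstruct.

\medskip\noindent
{\bf Potts model.}\
A configuration gives each vertex of a graph one of $q$ colours, and its weight
contains a factor $\lambda$ for every edge whose ends have the same colour. We
consider the ferromagnetic case $\lambda>1$. A large activity $\lambda$ favours
large monochromatic regions, while a large number of colours works against them.

\medskip\noindent
{\bf Glauber dynamics.}\
The simplest way to sample a configuration is to resample the colours of random
vertices repeatedly. Bordewich, Greenhill and Patel~\cite{BGP} asked how many
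colours make this process converge quickly on every graph of maximum degree
$\Delta$, and proved nearly matching upper and lower bounds. Our purpose is to
give a simpler proof of these bounds. The proof also shows that, for fixed
$\Delta\geq3$, the answer has order exactly $\lambda^{\Delta-1}$.

\subsection{Definitions}

Graphs are simple unless stated otherwise. Let $G=(V,E)$ have $n$ vertices and
maximum degree at most $\Delta$. For $S\subseteq V$, let $e(S)$ be the number of
edges of the induced subgraph $G[S]$. A nonempty set $S$ is \emph{connected} if
$G[S]$ is connected.

Let $\Omega=[q]^V$, and let $\mu(\sigma)$ count the monochromatic edges of
$\sigma\in\Omega$. The \emph{Gibbs distribution} and the \emph{partition
function} are
\[
 \pi(\sigma)=\lambda^{\mu(\sigma)}/Z,\qquad
 Z=Z(G,\lambda,q)=\sum_{\sigma\in\Omega}\lambda^{\mu(\sigma)}.
\]
The binomial theorem gives the expansion of Fortuin and Kasteleyn~\cite{FK},
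\begin{equation}\label{eq:FK}
 \lambda^{\mu(\sigma)}=\sum_F(\lambda-1)^{|F|},
\end{equation}
in which $F$ ranges over all sets of monochromatic edges of $\sigma$. Throughout
the paper we put
\[
 \theta=\lambda^{\Delta-1}/q .
\]

Write $\sigma^{v\to c}$ for $\sigma$ with the colour of $v$ replaced by $c$. From
the state $\sigma$, the \emph{Glauber dynamics} $\GD$ picks a uniformly random
vertex $v$ and moves to $\sigma^{v\to c}$ with probability proportional to
$\lambda^{n(\sigma,v,c)}$, where $n(\sigma,v,c)$ counts the neighbours of $v$
with colour $c$. Its transition matrix $P$ is reversible with respect to $\pi$.

The \emph{mixing time} $\tau(\mathcal M,\varepsilon)$ of a chain $\mathcal M$ is
the least $t$ such that, from every initial state, the distribution at time $t$
is within total variation distance $\varepsilon$ of stationarity. With
$\Delta,q,\lambda$ and $\varepsilon\in(0,\frac12)$ fixed, $\GD$ \emph{mixes
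rapidly} if its mixing time is at most polynomial in $n$, and \emph{mixes slowly}
if it is exponential in $n$.

\subsection{Results}

\begin{theorem}\label{th:main}
Let $\Delta,q\geq2$ be integers and let $\lambda>1$.
\begin{enumerate}
\item[{\rm (i)}] If $q\geq6\Delta^2\lambda^{\Delta-1}$, then $\GD$ mixes rapidly
on connected graphs of maximum degree $\Delta$.
\item[{\rm (ii)}] If $\Delta\geq3$ and $q\leq2^{-4\Delta-24}\lambda^{\Delta-1}$,
then $\GD$ mixes slowly on almost all $\Delta$-regular graphs.
\end{enumerate}
\end{theorem}

The main theorem of~\cite{BGP}, numbered 1.2 there, has the same two conclusions
under the respective hypotheses
\[
 q>c_1\lambda^{\Delta-1+\eta}\qquad\text{and}\qquad
 q<c_2\lambda^{\Delta-1-\frac1{\Delta-1}-\eta},
\]
where $\eta\in(0,1)$ is arbitrary and $c_1,c_2$ may depend on $\eta$ and
$\Delta$. It therefore follows from Theorem~\ref{th:main}, with $c_1=6\Delta^2$
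and $c_2=2^{-4\Delta-24}$ for every $\eta$. Explicit bounds on the mixing time
appear in Theorems~\ref{th:rapid} and~\ref{th:slow}.

For (i), we use a chain that creates and destroys monochromatic clusters. The
main point is that a cluster of any size can be destroyed by single-vertex moves
at bounded total cost. Indeed, recolouring $s$ connected vertices of a cluster loses a factor
of at most $\lambda^{(\Delta-1)s+1}$ in weight, but gains a factor $q^{s-1}$ in
the number of configurations. The ratio is $\lambda^\Delta\theta^{s-1}$, which
can be summed over all connected sets containing a given vertex. For (ii), we
bound the weight of the configurations at a fixed distance from a constant one,
and take an expectation over the graph.

Section~\ref{se:rapid} treats rapid mixing. Section~\ref{se:extremal} gives a
short estimate for the partition function, which is applied to slow mixing in
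Section~\ref{se:slow}. We quote only textbook facts about spectral gaps and the
configuration model. The separate results of~\cite{BGP} on toroidal grids are not
considered here.

\subsection{Comparison with related results and phase transitions}

The rapid mixing proof in~\cite{BGP} also passes through an auxiliary chain, which
resamples blocks of about $1/\eta$ vertices. It requires a choice of block
system, a bound on each block's partition function under every boundary
condition, and a classification of block colourings by their free colours. These
steps are absent here, since our chain assigns only uniformly random colours and
never inspects a boundary. We retain two elementary edge counts
from the proof of~\cite[Lemma~2.6]{BGP}. The loss of $\eta$ in the exponent arises there because
the ``$+1$'' in $(\Delta-1)s+1$ must be paid for with extra colours. In our
argument it affects only the constant in the mixing time. For fixed parameters we
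obtain $O(n^2)$ steps, against $O(n^3\log n)$ in~\cite{BGP}. Blanca \textit{et
al.}~\cite{BCCPSV} obtain $O(n\log n)$ in the range of~\cite{BGP}, using the
block coupling of that paper as an input.

Our auxiliary chain is built from known parts. Its stationary distribution is
that of Edwards and Sokal~\cite{ES}, and its clusters are the high-temperature
polymers used, for example, in~\cite{BCHPT}. With the colours ignored, it is an
instance of the loss network of Fern\'andez, Ferrari and Garcia~\cite{FFG}, a
continuous-time form of the polymer dynamics of Chen \textit{et
al.}~\cite{CGGPSV}. The contraction argument in Lemma~\ref{le:cluster} is adapted
from these works. Cluster moves have also been compared with single-vertex moves
before: along connected orderings in~\cite[Section~5]{CGGPSV}, and for the
Swendsen--Wang process in~\cite{BGPZ}. Those comparisons are restricted to
clusters of logarithmic size. Lemma~\ref{le:melt} makes any such restriction
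unnecessary in our setting.

For slow mixing we use the same bottleneck as~\cite{BGP}, and likewise work in the
configuration model. The extremal theorem of that paper, proved by a balanced
forest decomposition and H\"older's inequality, is replaced by a direct
application of~\eqref{eq:FK}.

Let $\beta=\log\lambda$. For fixed $\Delta\geq3$, the uniqueness threshold of the
infinite $\Delta$-regular tree satisfies $\beta_u=\frac{\log q}{\Delta-1}+O(1)$;
see~\cite{Hag} and the appendix of~\cite{BGP}. On random regular graphs the
dynamics is now known to change behaviour exactly at $\beta_u$, by much longer
arguments. Coja-Oghlan \textit{et al.}~\cite{CGGRSV} proved slow mixing above it
for $q\geq3$, and Blanca, Gheissari, Park and Zhang~\cite{BGPZ} proved rapid
mixing below it. Thus the contribution of part (ii) is its proof. For arbitrary
graphs and $q\geq3$, rapid mixing up to $\beta_u$ is listed as open
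in~\cite{BGPZ}. Part (i) comes within an additive constant of $\beta_u$,
depending only on $\Delta$, and we know of no earlier bound that does so.

\section{Mixing time upper bounds}\label{se:rapid}

After recalling the facts we need about spectral gaps, we record three counting
estimates. We then bound the spectral gap of the cluster dynamics and transfer
the bound to the Glauber dynamics.

\subsection{Coupling and the spectral gap}

Consider a finite irreducible Markov chain $\mathcal M$ that is reversible with
respect to $\nu$ and has transition probabilities, or transition rates,
$R(x,y)$. Its \emph{Dirichlet form} is
\[
 \mathcal E(f)=\frac12\sum_{x,y}\nu(x)R(x,y)\,(f(x)-f(y))^2 .
\]
Its \emph{spectral gap} $\gamma$ is the largest number such that
$\gamma\,\Var_\nu(f)\leq\mathcal E(f)$ for all real functions $f$.

\begin{lemma}[Standard; see~\cite{LP}]\label{le:gap}\leavevmode
\begin{enumerate}
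\item[{\rm (a)}] In continuous time, suppose there are constants $C,a>0$ such that
copies of $\mathcal M$ from any two initial states can be coupled with
$\Prob(X_t\neq Y_t)\leq Ce^{-at}$ for all $t$. Then $\gamma\geq a$.
\item[{\rm (b)}] In discrete time, if $R$ has no negative eigenvalues, then
\[
 \tau(\mathcal M,\varepsilon)\leq
 \left\lceil\frac1\gamma\log\frac1{\varepsilon\min_x\nu(x)}\right\rceil .
\]
\end{enumerate}
\end{lemma}

For (a), take a nonconstant eigenfunction $g$ of the generator with eigenvalue
$-\gamma$, note that $e^{-\gamma t}|g(x)-g(y)|\leq2C\|g\|_\infty e^{-at}$, and let
$t\to\infty$. Part (b) applies to $\GD$ because each single-vertex update is an
orthogonal projection in $L^2(\pi)$, and $P$ is their average.

\subsection{Connected sets}

\begin{lemma}\label{le:count}
Let $G$ have maximum degree at most $\Delta$, where $\Delta\geq2$.
\begin{enumerate}
\item[{\rm (a)}] A connected set $S$ meets at most $(\Delta-1)|S|+1$ edges.
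\item[{\rm (b)}] If $\Delta\geq3$ or $G$ is a path, then
$e(S)\leq(\Delta-1)(|S|-1)$ for every connected set $S$.
\item[{\rm (c)}] If $\theta\leq1/(6\Delta^2)$, then for every vertex $v$,
\[
 \sum_{\substack{S\ni v\text{ connected}\\ |S|\geq2}}(2\theta)^{|S|-1}\leq\frac12 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=|S|$. At most $\Delta s-e(S)$ edges meet $S$, and $e(S)\geq s-1$. This
gives (a).

Part (b) is clear for a path, so let $\Delta\geq3$. Use $e(S)\leq s(s-1)/2$ if
$s\leq\Delta+1$, and $e(S)\leq\Delta s/2$ otherwise. In both cases
$e(S)\leq\frac{\Delta+1}2(s-1)\leq(\Delta-1)(s-1)$.

Traversing a spanning tree shows that a connected $s$-set containing $v$ is the
vertex set of a walk of length $2(s-1)$ from $v$. Hence there are at most
$\Delta^{2(s-1)}$ such sets, and the sum in (c) is at most
$\sum_{s\geq2}3^{-(s-1)}=\frac12$.
\end{proof}

\subsection{Cluster dynamics}

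A state of the \emph{cluster dynamics} is a pair $(\sigma,F)$, where
$\sigma\in\Omega$ and $F$ is a set of monochromatic edges of $\sigma$. Let
$\nu(\sigma,F)=(\lambda-1)^{|F|}/Z$. By~\eqref{eq:FK}, this is a probability
distribution whose first marginal is $\pi$. The \emph{clusters} of a state are the
components of the graph $(V,F)$, including its isolated vertices.

The chain runs in continuous time. For each connected subgraph $H$ of $G$, not
necessarily induced, with $|H|$ vertices and $e(H)$ edges, it attempts the
following moves at the rings of independent Poisson clocks.
\begin{itemize}
\item \emph{Split} $H$, at rate $1$. If $H$ is a cluster, remove its edges from
$F$ and give its vertices independent uniformly random colours.
\item \emph{Merge} $H$, for $|H|\geq2$, at rate
$w(H)=(\lambda-1)^{e(H)}q^{1-|H|}$. If all vertices of $H$ are isolated in
$(V,F)$, add its edges to $F$ and give its vertices a common uniformly random
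colour.
\end{itemize}
An attempt whose condition fails has no effect.

Suppose that splitting $H$, with $|H|\geq2$, can take the state $x$ to the state
$y$. Then
\[
 \nu(x)=(\lambda-1)^{e(H)}\nu(y),\qquad R(x,y)=q^{-|H|},\qquad R(y,x)=w(H)/q,
\]
so $\nu(x)R(x,y)=\nu(y)R(y,x)$. Splitting a single vertex is a symmetric move.
Thus the chain is reversible with respect to $\nu$. It is irreducible, since
splits lead from any state to any state with $F=\emptyset$.

For the rest of this section, $\E$ denotes expectation over $(\sigma,F)\sim\nu$
and an independent uniformly random $\xi\in\Omega$, except in the coupling argument below.
For $S\subseteq V$, let $\sigma^S$ agree with $\xi$ on $S$ and with $\sigma$
elsewhere.

\begin{lemma}\label{le:cluster}
Suppose that $\theta\leq1/(6\Delta^2)$, and that $\Delta\geq3$ or $G$ is a path.
Then every $f:\Omega\to\mathbb R$ satisfies
\[
 \Var_\pi(f)\leq4\,\E\sum_{\text{clusters }H}\bigl(f(\sigma)-f(\sigma^{V(H)})\bigr)^2 .
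\]
\end{lemma}

\begin{proof}
Every transition is a split or the reverse of a split. By reversibility, the
expectation on the right is therefore at least the Dirichlet form of the function
$(\sigma,F)\mapsto f(\sigma)$. So it suffices to show that the cluster dynamics
has spectral gap at least $\frac14$.

By the binomial theorem and Lemma~\ref{le:count}(b), the rates $w(H)$ of the
subgraphs with a given connected vertex set $S$ sum to at most
$\lambda^{e(S)}q^{1-|S|}\leq\theta^{|S|-1}$. Since $|S|\leq2^{|S|-1}$,
Lemma~\ref{le:count}(c) gives
\begin{equation}\label{eq:rates}
 \sum_{H\ni v,\ |H|\geq2}|H|\,w(H)\leq\frac12\qquad\text{for all }v\in V.
\end{equation}

Run two copies of the chain with the same clocks and the same random colours.
Call a subgraph with at least two vertices \emph{unmatched} if it is a cluster in
exactly one copy, regardless of colour. Let $d_t\leq2n$ be the sum of $|H|$ over
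the unmatched subgraphs $H$ at time $t$.

Each unmatched $H$ is split at rate $1$, which lowers $d_t$ by $|H|$. Other splits
leave $d_t$ unchanged. Merging $H$ raises $d_t$ by at most $|H|$, and can raise it
only if the attempt succeeds in exactly one copy. In that case $H$ meets an
unmatched subgraph. At most $d_t$ vertices lie in unmatched subgraphs,
so~\eqref{eq:rates} yields
\[
 \frac{d}{dt}\,\E d_t\leq-\E d_t+\tfrac12\,\E d_t .
\]
Hence the two edge sets differ at time $t$ with probability at most $2ne^{-t/2}$.

Once the edge sets agree, the same attempts succeed in both copies. The current
cluster of any vertex is split at rate $1$, and from then on that vertex has the
same colour in both copies. So the copies differ at time $2t$ with probability at
most $2ne^{-t/2}+ne^{-t}$, and Lemma~\ref{le:gap}(a) gives $\gamma\geq\frac14$.
\end{proof}

\subsection{Glauber dynamics via comparison}

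For $f:\Omega\to\mathbb R$ and $v\in V$, define
\[
 D_v(f)=\frac1q\sum_{\rho\in\Omega}\sum_{c\in[q]}
 \pi(\rho)\bigl(f(\rho)-f(\rho^{v\to c})\bigr)^2 .
\]
Let $I_S$ be the indicator of the event that $\sigma$ is constant on $S$. The next
lemma says that each step in the recolouring of a cluster has a cost that decays
geometrically in the number of vertices already recoloured.

\begin{lemma}\label{le:melt}
If $S$ is connected and $v\in S$, then
\[
 \E\Bigl[I_S\,\bigl(f(\sigma^S)-f(\sigma^{S\setminus\{v\}})\bigr)^2\Bigr]
 \leq\lambda^\Delta\,\theta^{|S|-1}D_v(f).
\]
\end{lemma}

\begin{proof}
Suppose that $\sigma$ has colour $c$ throughout $S$, and put $\rho=\sigma^S$. Then
$\sigma^{S\setminus\{v\}}=\rho^{v\to c}$. The pair $(\rho,c)$ determines both
$\sigma$ and the restriction of $\xi$ to $S$, so it occurs with probability
$\pi(\sigma)q^{-|S|}$. As $\sigma$ and $\rho$ agree outside $S$,
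Lemma~\ref{le:count}(a) gives
\[
 \pi(\sigma)\,q^{-|S|}\leq\lambda^{(\Delta-1)|S|+1}\,\pi(\rho)\,q^{-|S|}
 =\lambda^\Delta\,\theta^{|S|-1}\,\frac{\pi(\rho)}q .
\]
Now sum over $(\rho,c)$.
\end{proof}

\begin{theorem}\label{th:rapid}
Let $G$ be a connected $n$-vertex graph of maximum degree $\Delta\geq2$, let
$\lambda>1$, and let $q\geq6\Delta^2\lambda^{\Delta-1}$. Then $\GD$ has spectral
gap at least $1/(24\lambda^{2\Delta+1}n)$, and
\[
 \tau(\GD,\varepsilon)\leq\Bigl\lceil24\lambda^{2\Delta+1}\,n\,
 \bigl(n\log(q\lambda^{\Delta/2})+\log(\varepsilon^{-1})\bigr)\Bigr\rceil .
\]
\end{theorem}

\begin{proof}
First assume that $\Delta\geq3$ or $G$ is a path. For each connected subgraph $H$,
fix an ordering $v_1,\ldots,v_{|H|}$ of its vertices in which every initial segment
$S_j=\{v_1,\ldots,v_j\}$ is connected. Since $\sum_j2^{-j}\leq1$, telescoping and
the Cauchy--Schwarz inequality give
\[
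 \bigl(f(\sigma)-f(\sigma^{V(H)})\bigr)^2\leq
 \sum_{j=1}^{|H|}2^j\bigl(f(\sigma^{S_j})-f(\sigma^{S_j\setminus\{v_j\}})\bigr)^2 .
\]
Sum this over the clusters $H$ of $(\sigma,F)$. The clusters are disjoint and
monochromatic, so no pair $(v_j,S_j)$ occurs twice, and $I_{S_j}=1$ for each pair
that occurs. Lemmas~\ref{le:cluster}, \ref{le:melt} and~\ref{le:count}(c) now give
\begin{equation}\label{eq:poincare}
 \Var_\pi(f)\leq4\sum_{v\in V}\ \sum_{S\ni v\text{ connected}}
 2^{|S|}\lambda^\Delta\theta^{|S|-1}D_v(f)
 \leq12\lambda^\Delta\sum_{v\in V}D_v(f).
\end{equation}

The only remaining graphs are cycles, for which we use the usual perturbation
argument~\cite{HS}. Closing a path into a cycle multiplies each weight
$\lambda^{\mu(\sigma)}$ by $1$ or $\lambda$. This increases
$Z\,\Var_\pi(f)=\min_a\sum_\sigma\lambda^{\mu(\sigma)}(f(\sigma)-a)^2$ by a factor
of at most $\lambda$, and does not decrease $Z\,D_v(f)$. So~\eqref{eq:poincare}
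holds in all cases with $12\lambda^{\Delta+1}$ as the final constant.

Finally, $P(\rho,\rho^{v\to c})\geq1/(nq\lambda^\Delta)$, so the Dirichlet form of
$\GD$ is at least $\sum_vD_v(f)/(2n\lambda^\Delta)$. This proves the bound on the
gap. The mixing time follows from Lemma~\ref{le:gap}(b), as
$\pi(\sigma)\geq(q\lambda^{\Delta/2})^{-n}$ for every $\sigma$.
\end{proof}

\section{An extremal estimate}\label{se:extremal}

The edge count in Lemma~\ref{le:count}(b) also controls the partition function
when there are few colours. The following bound takes the place
of~\cite[Theorem~3.1]{BGP}.

\begin{lemma}\label{le:Z}
Let $\Delta\geq3$ and $\theta\geq1$. If $H$ is a graph with $r$ vertices, $m$ edges
and maximum degree at most $\Delta$, then
$Z(H,\lambda,q)\leq2^m(q\theta^{3/4})^r$.
\end{lemma}

\begin{proof}
Summing~\eqref{eq:FK} over all configurations gives
\[
 Z(H,\lambda,q)=\sum_{F\subseteq E(H)}(\lambda-1)^{|F|}q^{k(F)},
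\]
where $k(F)$ is the number of components of $(V(H),F)$. Fix $F$ and put
$x=|F|/(\Delta-1)$. Applying Lemma~\ref{le:count}(b) to each component gives
$x\leq r-k(F)$, while $|F|\leq\Delta r/2$ gives $x\leq3r/4$. Hence each of the
$2^m$ terms is at most
$\lambda^{|F|}q^{k(F)}=q^{x+k(F)}\theta^x\leq q^r\theta^{3r/4}$.
\end{proof}

\section{Slow mixing}\label{se:slow}

In this section $G$ is $\Delta$-regular with $\Delta\geq3$, and
$\varepsilon\in(0,\frac12)$. The graph enters the argument only through the sum
\[
 W_r(z)=\sum_{A\subseteq V,\ |A|=r}z^{e(A)} .
\]
We first show that the dynamics is slow when this sum is small, and then estimate
the sum for a random graph.

\begin{lemma}\label{le:bottleneck}
Let $\theta\geq1$ and let $1\leq r\leq n/2$ be an integer. If
$W_r(2\lambda)\leq(\lambda\theta^{1/4}/2)^r$, then
$\tau(\GD,\varepsilon)\geq(\frac12-\varepsilon)2^r$.
\end{lemma}

\begin{proof}
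Let $\one$ be the configuration in which every vertex has colour $1$. Let
$\Omega_j$ consist of the configurations that differ from $\one$ at exactly $j$
vertices. An $r$-set $A$ meets exactly $\Delta r-e(A)$ edges. By Lemma~\ref{le:Z},
and since the partition function increases with the number of colours,
\begin{align*}
 \frac{\pi(\Omega_r)}{\pi(\one)}
 &=\sum_{|A|=r}\lambda^{e(A)-\Delta r}\,Z(G[A],\lambda,q-1)\\
 &\leq(q\theta^{3/4}\lambda^{-\Delta})^r\,W_r(2\lambda)
 =\frac{W_r(2\lambda)}{(\lambda\theta^{1/4})^r}\leq2^{-r}.
\end{align*}
Stationarity gives $\pi(\one)P^t(\one,\Omega_r)\leq\pi(\Omega_r)$, so
$P^t(\one,\Omega_r)\leq2^{-r}$ for every $t$.

Let $B=\Omega_0\cup\cdots\cup\Omega_{r-1}$. The dynamics cannot leave $B$ without
visiting $\Omega_r$, so $P^t(\one,B)\geq1-t2^{-r}$. Exchanging colours $1$ and $2$
maps $B$ to a disjoint set of the same probability, so $\pi(B)\leq\frac12$. Thus
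the distance of $P^t(\one,\cdot)$ from $\pi$ is at least $\frac12-t2^{-r}$.
\end{proof}

Let $\mathcal G_{n,\Delta}$ be a uniformly random $\Delta$-regular graph on $n$
labelled vertices, where $\Delta n$ is even. We write a.a.s.\ for ``with
probability tending to $1$ as $n\to\infty$''.

\begin{lemma}\label{le:random}
Fix a real number $z\geq2$ and let $r=\lfloor n/(2z)\rfloor$. Then a.a.s.\
$\mathcal G_{n,\Delta}$ satisfies $W_r(z)\leq(2^{\Delta+4}z)^r$.
\end{lemma}

\begin{proof}
In the configuration model~\cite{Bol}, each vertex carries $\Delta$ points, and a
uniformly random pairing of all the points defines a multigraph. The probability
that it is simple tends to a positive limit, and conditioned on this event it is
distributed as $\mathcal G_{n,\Delta}$. It therefore suffices to prove the claim
for the multigraph, with $e(A)$ counting the pairs inside $A$.

Fix an $r$-set $A$. Repeatedly take an unpaired point of $A$ and reveal its
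partner. This takes at most $\Delta r$ steps. At each step there are at most
$\Delta r$ possible partners in $A$, and at least $\Delta(n-2r)\geq\Delta n/2$
outside $A$. Whatever the history, the partner lies in $A$ with probability at
most $2r/n\leq1/z$. So the factor that the step contributes to $z^{e(A)}$ has
conditional expectation at most $2$, and $\E z^{e(A)}\leq2^{\Delta r}$.

For large $n$ we have $\binom nr\leq(en/r)^r\leq(8z)^r$, and hence
$\E W_r(z)\leq(2^{\Delta+3}z)^r$. By Markov's inequality, the claimed bound fails
with probability at most $2^{-r}$.
\end{proof}

\begin{theorem}\label{th:slow}
Fix $\Delta\geq3$, $\lambda>1$ and an integer $q$ with
$2\leq q\leq2^{-4\Delta-24}\lambda^{\Delta-1}$. Then a.a.s.\ the Glauber dynamics
on $\mathcal G_{n,\Delta}$ satisfies
\[
 \tau(\GD,\varepsilon)\geq(\tfrac12-\varepsilon)\,2^{\lfloor n/(4\lambda)\rfloor}.
\]
\end{theorem}

\begin{proof}
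Apply Lemma~\ref{le:random} with $z=2\lambda$. Since $\theta^{1/4}\geq2^{\Delta+6}$,
a.a.s.\ we have
$W_r(2\lambda)\leq(2^{\Delta+5}\lambda)^r\leq(\lambda\theta^{1/4}/2)^r$, and
Lemma~\ref{le:bottleneck} applies.
\end{proof}

\noindent{\bf Remark.}\
The exponential rate in Theorem~\ref{th:slow} depends on $\lambda$, whereas the
rate in~\cite[Theorem~4.4]{BGP} does not. The same two lemmas give such a rate
once we allow a loss of $\eta\in(0,1)$ in the exponent. Put $z=2^{4(\Delta+4)/\eta}$ and
$r=\lfloor n/(2z)\rfloor$, and suppose that
$2\leq q\leq z^{-\Delta}\lambda^{\Delta-1-\eta}$. Then
$\theta\geq2^9\lambda^\eta$, and $2\lambda=z^p$ for some $p\geq1$. By
Lemma~\ref{le:random}, a.a.s.
\[
 W_r(2\lambda)\leq W_r(z)^p\leq(2\lambda)^{(1+\eta/4)r}\leq(\lambda\theta^{1/4}/2)^r,
\]
so $\tau(\GD,\varepsilon)\geq(\frac12-\varepsilon)2^r$ with $r$ independent of
$\lambda$ and $q$.

\medskip
It remains only to collect the two bounds.

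\begin{proof}[Proof of Theorem~\ref{th:main}]
Under the hypothesis of (i), Theorem~\ref{th:rapid} bounds the mixing time by
$O(n^2)$. Under the hypothesis of (ii), Theorem~\ref{th:slow} shows that it is
exponential in $n$ for almost all $\Delta$-regular graphs.
\end{proof}

\end{document}
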